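\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\Qb}{\overline{\Q}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\begin{document}
\title{A $p$-adic Torelli Theorem for Calabi-Yau Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fibres of a Calabi-Yau pencil are determined by their $p$-adic Galois representations, up to finitely many exceptions, outside finitely many explicit residue discs. No bound is imposed on the degree or the ramification of the parameters. The proof rests on Dwork's Frobenius structure and the Ax-Schanuel theorem.
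\end{abstract}

\maketitle

\section{Isogenies}

\begin{definition}
A {\em pencil} is a smooth projective family of threefolds over an open set $B\subset{\mathbb G}_{m,\Q}$, together with a summand $V$ of its third cohomology, cut out by a correspondence and polarised by the cup product. We require that $V$ has Hodge numbers $1,1,1,1$, that its three Kodaira-Spencer maps are isomorphisms, and that its monodromy is Zariski dense in $Sp_4$.

Two points $x,x'\in B(\Qb_p)$ are {\em isogenous} if there is a $\Q_p$-linear symplectic similitude $V_x\to V_{x'}$ of the $p$-adic \'etale realisations that commutes with an open subgroup of ${\rm Gal}(\Qb_p/\Q_p)$.
\end{definition}

For example, let $x,x'$ lie in a number field and have the same Frobenius polynomials at almost all primes. If the Galois representation $V_x$ is absolutely irreducible, they are isogenous under every embedding into $\Qb_p$.

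The congruences of \cite{Dw} and \cite{SvS2}, explained cohomologically in \cite{BV}, serve to compute the Frobenius of a fibre from its parameter \cite{SvS1}. We ask whether the arithmetic of a fibre determines the parameter. For elliptic curves it does not, because of the modular correspondences. For a pencil in which no symmetry is left, the Tate conjecture and the Zilber-Pink conjecture (see \cite{BKU}) predict finitely many exceptional pairs over $\Qb$.

Our main result is Theorem \ref{main}, which is purely local. For the mirror quintic, with singular points $z=0,1,\infty$, it gives the following.

\begin{thm}\label{quintic}
There are only finitely many pairs $z\neq z'$ in $\Qb_{11}$, with $z$, $1-z$, $z'$, $1-z'$ units, for which the mirror quintics are isogenous.
\end{thm}

In particular the prediction holds for all algebraic pairs, of whatever degree, that satisfy the unit condition at a single place above $11$.

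Over $\C$, Torelli theorems for this family are in \cite{Us} and \cite{Fi}. Cadoret and Tamagawa \cite{CT} control Galois images at points of bounded degree on a curve. Lawrence and Venkatesh \cite{LV} use the $p$-adic period map to study the fibres with a given representation over a given field. Unlikely intersections in tori and abelian varieties are treated $p$-adically in \cite{Do} and \cite{DP} for curves, and in \cite{DS} for unramified points in higher dimension. Our points lie on the surface $B\times B$ and may be arbitrarily ramified, and most of the paper deals with this ramification.

We take from \cite{LV} the $p$-adic use of the Ax-Schanuel theorem. Treating Frobenius conjugates as new variables goes back to Buium \cite{Bu}, and comparing ramification with a count of zeros to Coleman \cite{Co}. The function $\kappa$ of Section 6 is an obstruction of the kind introduced by Dwork and Ogus \cite{DO}.

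\section{The Frobenius structure}

Let $(\sV,\nabla,F)$ be the de Rham realisation of $V$, and $\sU$ the summand of rank five in $\Lambda^2\sV$. Let $P$ be the Picard-Fuchs operator of a generator of $F^3$.

Two operators of order four over a differential field are {\em equivalent} if they agree after being made monic and after removing the $\partial^3$-term by a substitution $\partial\mapsto\partial+a$. We call $P$ {\em primitive in characteristic $\ell$} if the following holds in every differential field of that characteristic: if $\partial x,\partial x'\neq0$ and the pull-backs of $P$ by $x$ and $x'$ are equivalent, then $x=x'$. We assume throughout that $P$ is primitive in characteristic $0$. By the compactness theorem it is then primitive in almost every characteristic.

\begin{definition}
A prime $p\ge7$ is {\em good} if $P$ is primitive in characteristic $p$ and the pencil extends over ${\rm Spec}\,\Z_p[z,1/z\delta(z)]$, $\delta\not\equiv0 \bmod p$, with locally free Hodge cohomology, perfect pairing and invertible Kodaira-Spencer maps.
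\end{definition}

Almost all primes are good; we fix one. For a complete algebraically closed field $C\supset\Q_p$ put
\[\D=\D(C)=\{x\in C: |x|=|\delta(x)|=1\},\qquad \omega=p^{-1/(p-1)}.\]
The lattice in $\sV_x$ defines a norm. It also defines a metric on the four-dimensional variety $\Fl$ of symplectic flags, which contains the Hodge flag $F_x$.

We recall some standard facts \cite{BO}, \cite{Ka1}. For $|x-y|<1$ there is a parallel transport $T(x,y):\sV_y\to\sV_x$. It is bounded in terms of $r$ for $|x-y|\le r<1$, and is an isometry for $|x-y|<\omega$. The Frobenius $\Phi(x):\sV_{x^p}\to\sV_x$ and its iterates $\Phi_l(x):\sV_{x^{p^l}}\to\sV_x$ satisfy
\begin{equation}\label{hor}
\Phi_l(x)T(x^{p^l},y^{p^l})=T(x,y)\Phi_l(y).
\end{equation}
In a basis adapted to $F$ one has $\Phi=A\mu$, where $\mu={\rm diag}(1,p,p^2,p^3)$ and $A^{\pm1}$ is integral. Modulo $p$ the columns of $A$ define the conjugate flag, which is horizontal.

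The {\em Hasse polynomials} $H_1,H_2\in\F_p[z]$ cut out the points where the conjugate line is not transversal to $F^1$, respectively the conjugate plane not transversal to $F^2$. They are non-zero, because the smallest step of $F$ generates $\sV$, respectively $\sU$, under $\nabla$. Let $H\in\Z_p[z]$ lift $H_1H_2$, and put $G_l(y)=\Phi_l(y)^{-1}F_y$.

\begin{lemma}\label{contract}
If $|H(y^{p^l})|$ is sufficiently close to $1$, then for $0\le L\le l$ the flags $G_l(y)$ and $G_L(y^{p^{l-L}})$ have distance at most $p^{-(L+1)/2}$.
\end{lemma}

\begin{proof}
The hypothesis passes to $y^{p^i}$ for $i\le l$. The isometry $A(y)^{-1}$ maps the ball of radius $p^{-1/2}$ about $F_y$ into the big cell, and the denominators of the resulting coordinates are minors of size at least $|H(y)|$. Then $\mu^{-1}$ multiplies each coordinate by a positive power of $p$. So $\Phi(y)^{-1}$ maps this ball into the corresponding ball about $F_{y^p}$, with Lipschitz constant $p^{-1/2}$. Now iterate.
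\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $p$ be a good prime, and consider the pairs $x\neq x'$ of isogenous points in $\D\cap\Qb_p$.
\begin{enumerate}
\item All these pairs lie in one finite extension of $\Q_p$.
\item For all but finitely many of them, $x$ and $x'$ reduce to common zeros of $H_1$ and $H_2$.
\end{enumerate}
In particular, their number is finite if $H_1$ and $H_2$ are coprime.
\end{thm}

Let $W=W(\overline\F_p)$, with Frobenius $\sigma$, and let $x_0$ be the Teichm\"uller point in the residue disc of $x$. By the crystalline comparison theorem \cite{Fa}, an isogeny gives a similitude $\iota:\sV_{x_0}\to\sV_{x_0'}$ over $W[1/p]$ such that
\[\iota\,\Phi(x_0)=\Phi(x_0')\,\iota^\sigma,\qquad \beta F_x=F_{x'},\quad\text{where }\beta=T(x',x_0')\,\iota\,T(x_0,x).\]
Say that $w\in{\rm Gal}(\Qb_p/\Q_p)$ has {\em degree} $j\ge0$ if it acts on $W$ as $\sigma^j$. Applying $w$ and using (\ref{hor}), we get
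\begin{equation}\label{conj}
\beta\,\Phi_j(x)T(x^{p^j},wx)F_{wx}=\Phi_j(x')T(x'^{p^j},wx')F_{wx'}.
\end{equation}

We argue by contradiction, with an infinite sequence $(x_\nu,x'_\nu)$ of isogenous pairs, $x_\nu\neq x'_\nu$. We may assume that {\em the $x_\nu$ are pairwise non-conjugate, and so are the $x'_\nu$}. Indeed, if $x'_\nu$ is constant we use the pairs $(x_{2\nu},x_{2\nu+1})$ instead. The index $\nu$ will usually be dropped.

\begin{definition}
The sequence has {\em close conjugates} if for every $k$ there are $r<1$ and $j_1,\dots,j_k\ge0$ with the following property. For infinitely many $\nu$ there are $k$ distinct pairs $(w_ax,w_ax')$, with $w_a$ of degree $j_a$, within distance $r$ of $(x^{p^{j_a}},x'^{p^{j_a}})$.
\end{definition}

\section{Proof for close conjugates}

We use the following case of \cite[Theorem 1.1]{BT}. Consider a polarised $\Z$-variation of Hodge structure on a smooth complex variety $X$, and a closed subvariety $Z$ of the flag variety of its connected monodromy group. If an irreducible analytic component of the preimage of $Z$ under the period map is Zariski dense in $X$, then its codimension is at least that of $Z$.

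\begin{lemma}\label{AS}
Let $z_1,\dots,z_m$ be distinct non-constant analytic maps from a polydisc to $\D(\C_p)$. Trivialise each $z_a^*\sV$ horizontally, so that the Hodge flags give a map to $\Fl^m$. Then the Zariski closure $Z$ of its image has codimension less than $m$.
\end{lemma}

\begin{proof}
Identify $\C_p$ with $\C$. Let $X$ be the smooth locus of the Zariski closure of the image of $(z_a)$ in $B^m$.

The monodromy group on $X$ is $Sp_4^m$. Otherwise, by the Goursat-Ribet lemma, two of the local systems become isomorphic on a finite cover. The isomorphism is unique up to a scalar, so it respects $F$ by the theorem of the fixed part. Restricting to a general curve contradicts primitivity.

Choose a point of the polydisc that maps into $X$. At its image the $p$-adic and the complex period map have the same formal expansion. Hence the formal germ of the polydisc maps into an irreducible component of the complex analytic preimage of $Z$. This component is Zariski dense and has positive dimension. So ${\rm codim}\,Z\le\dim X-1<m$.
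\end{proof}

\begin{prop}\label{close}
The sequence does not have close conjugates.
\end{prop}

\begin{proof}
Suppose it does, and take $k=100$. The tuples $(x,x',y_a,y_a')$, with $y_a=w_ax$ and $y'_a=w_ax'$, lie in a fixed affinoid. After passing to a subsequence, the pattern of equalities among the $y_a,y'_a$ is constant and the Zariski closure of the tuples is irreducible. The existence of a $\beta$ satisfying (\ref{conj}) for all $a$ is a constructible condition. So it holds on a polydisc open in this closure.

Form the graph whose vertices are the distinct functions among the $y_a,y'_a$ and whose edges are the pairs $(y_a,y_a')$. All these functions are non-constant. The graph has $m\ge10$ vertices and $c\le m/2$ components. In horizontal trivialisations, (\ref{conj}) reads $F(y_a')=\gamma'_a\beta\gamma_aF(y_a)$ with constant $\gamma_a,\gamma_a'$. So all the flags are determined by $\beta\in PGSp_4$ and one flag in each component. This gives ${\rm codim}\,Z\ge4m-4c-10\ge m$, contradicting Lemma \ref{AS}.
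\end{proof}

\begin{prop}
Part (1) of Theorem \ref{main} implies part (2).
\end{prop}

\begin{proof}
Where $H_1$ or $H_2$ is non-zero, the slopes of Frobenius are
\[(0,1,2,3),\qquad(0,\tfrac32,\tfrac32,3)\qquad\text{or}\qquad(\tfrac12,\tfrac12,\tfrac52,\tfrac52).\]
Slopes are isogeny invariants. Suppose a sequence with such slopes lies in a finite Galois extension of $\Q_p$. We may assume that it converges and that $x_0,x'_0$ are constant. Now $\iota$ lies in the variety $I$ of projective similitudes that respect the slope decompositions. Its dimension is $2$ in the first case and $4$ in the others.

Repeat the previous proof, with all conjugates of $(x,x')$ as edges. The Galois group permutes the components transitively, so $m=cv$ with $v\ge2$. We get a contradiction if $c(3v-4)\ge\dim I$. This leaves $c=1$, $m=2$, $\dim I=4$.

In that case an element $w$ of degree one fixes or interchanges $x$ and $x'$. Regard $\iota^\sigma=\Phi(x_0')^{-1}\iota\Phi(x_0)$ as an algebraic function of $\iota\in I$. The flag of $x$ is fixed by $\gamma=\iota^{-1}\iota^\sigma$, respectively $\gamma=\iota^\sigma\iota$. A non-scalar $\gamma$ fixes a set of flags of dimension at most $2$, so these $\iota$ contribute at most $4+2$ to $\dim Z$.

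The $\iota$ with scalar $\gamma$ form a set of dimension at most $2$. If $w$ fixes $x$, this holds because $\Phi(x_0)$ has distinct eigenvalues: a non-integral slope belongs to an irreducible quadratic factor over $\Q_p$. If $w$ interchanges $x$ and $x'$, then $\Phi(x_0)\iota$ is a square root of $\Phi_2(x_0)$ in a group isogenous to $PGL_2\times{\mathbb G}_m$. These $\iota$ contribute at most $2+4$. So $\dim Z\le6$, contradicting Lemma \ref{AS}.
\end{proof}

\section{Strategy for deep points}

To prove part (1), suppose that $[\Q_p(x,x'):\Q_p]\to\infty$. If $|x-x_0|$ and $|x'-x_0'|$ stay below some $r<1$, there are close conjugates. We use inertia if the ramification index is unbounded, and powers of an element of degree one otherwise. So we may assume that $x$ is {\em deep}, meaning that $|x-x_0|\to1$.

The conjugates of a deep point can all be far apart, as for $x_0+p^{1/e}$ with $p\nmid e$. We will show that then the isogeny extends to a {\em bounded} horizontal section over a curve in a large bidisc. This forces $x'$ to be close to some $x^{p^j}$, which we then exclude.

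We work with limits along a fixed non-principal ultrafilter, to which ``almost all $\nu$'' refers. Bounded sequences in $C$ modulo null sequences form a complete algebraically closed field $\Omega$. Sequences of points and of flags have limits over $\Omega$. Limits commute with $\Phi$, and with $T$ at distances bounded away from $1$.

A point $\xi\in\D(\Omega)$ is {\em generic} if its reduction $\bar\xi$ is transcendental over $\F_p$. Its {\em disc} is $|y-\xi|<1$. The limit of a deep sequence is generic. For elements of $\Omega$, the sign $\equiv$ means equality in the residue field.

\section{Generic discs}

We use the structure of ordinary crystals (\cite{De}, \cite[Theorems 1.8, 2.2]{St}). On a pro-\'etale cover of the locus $|H|=1$ there is a basis $e=(e_0,\dots,e_3)$, with $e_i\in F^i$ defined up to $\Z_p^\times$, such that $A$ is unipotent upper triangular and
\[\nabla e=eN\eta,\qquad N=N_1+YN_2.\]
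Here $N_1$ maps $e_3\mapsto e_2$ and $e_1\mapsto e_0$, while $N_2$ maps $e_2\mapsto e_1$. The form $\eta$ has no zeros, and the Yukawa coupling $Y$ is a unit.

Let $\theta$ be the derivation dual to $\eta$. Then $P$ is equivalent to $\theta^2Y^{-1}\theta^2$. With $\varphi(z)=z^p$ and the unit $\lambda=\varphi^*\eta/p\eta$, the horizontality of $\Phi$ says
\begin{equation}\label{A}
\theta A+NA=\lambda AN^\varphi.
\end{equation}
For $g_1=A_{23}$ and $g_2=A_{12}$ this gives
\begin{equation}\label{g}
\varphi^*\eta=p(\eta+dg_1),\qquad\varphi^*(Y\eta)=p(Y\eta+dg_2).
\end{equation}

For $y$ in the disc of an ordinary point $\xi$, write $T(\xi,y)e(y)=e(\xi)g(\xi,y)$. The entries $\tau_1=g_{23}$, $\tau_2=g_{12}$, $\tau_3=g_{13}$ are three of the big cell coordinates of the flag $T(\xi,y)F_y$. They satisfy
\[d\tau_1=\eta,\qquad d\tau_2=Y\eta,\qquad d\tau_3=\tau_2\,d\tau_1.\]
The last relation holds on every horizontal curve in the big cell. By (\ref{g}) and Dwork's lemma, $q_1=\exp\tau_1$ and $q_2=\exp\tau_2$ are integral power series in $y-\xi$. Moreover $v=q_1-1$ is a coordinate, with $|v|=|y-\xi|$.

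Modulo $p$, the functions $Y^{p-1}$ and $(\theta Y)^{p-1}$ lie in $\F_p(z)$. We have $\theta Y\not\equiv0\bmod p$. Otherwise $P$ would be equivalent to $\theta^4$, which is invariant under $q_1\mapsto q_1^{-1}$, contrary to primitivity. Put
\[\kappa=g_2-Y^pg_1.\]
By (\ref{g}), $\theta\kappa\equiv Y^p-Y\bmod p$. So at a generic point, {\em $Y$ has transcendental reduction, and $\theta Y$ and $\kappa$ are units}.

\begin{lemma}\label{shape}
Let $\xi$ be generic and $y\ne\xi$ in its disc. Let $j\ge0$ be minimal with $|v|^{p^j}\le\omega$, and put $a=v^{p^j}$. With $Y$ and $\theta Y$ evaluated at $\xi$:
\begin{enumerate}
\item $\max(|\tau_1|,|\tau_2|)=p^j|a|$.
\item If $|a|<\omega$, then $\tau_2/\tau_1\equiv Y^{p^j}$.
\item If $|a|=p^{-1/3}$, then $|p^j\tau_2-Y^{p^j}p^j\tau_1-\frac12(\theta Y)^{p^j}(p^j\tau_1)^2|<|a|^2$.
\item If $|v|=\omega$, then $|\tau_3|=\omega$.
\end{enumerate}
\end{lemma}

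\begin{proof}
We have $p^j\tau_k=\log q_k^{p^j}$ and $q_2=1+Yv+\frac12(\theta Y+Y^2-Y)v^2+\cdots$. Up to terms smaller than $|a|$, the numbers $q_1^{p^j}-1$ and $q_2^{p^j}-1$ equal $a$ and $Y^{p^j}a$. To the same precision,
\[p^j\tau_1=a+a^p/p,\qquad p^j\tau_2=Y^{p^j}a+Y^{p^{j+1}}a^p/p.\]
As $Y^p\not\equiv Y$, this gives (1) and (2).

For (3), raise the series $q_k$ to the power $p^j$ termwise, which is correct modulo $p$. Then use $|\log(1+b)-b+b^2/2|<|b|^2$ for $|b|=p^{-1/3}$.

For (4), the double integral $\tau_3$ has the form $cv^p/p+O(\omega^2)$ on $|v|\le\omega$, with $c$ integral. So it suffices to treat $y=\zeta_p\xi$. There (\ref{hor}) gives
\[g=A(\xi)A(y)^{-1}=1-v\,\theta A\cdot A^{-1}+O(\omega^2).\]
By (\ref{A}), the $(1,3)$ entry of $\theta A\cdot A^{-1}$ is $\lambda\kappa$ modulo $p$, a unit.
\end{proof}

\begin{lemma}\label{bounded}
On the disc of a generic point, the bounded horizontal sections of $\sV$ and $\sU$ are the multiples of $e_0$ and $e_0\wedge e_1$. A bounded horizontal endomorphism of $\sV$ is the sum of a scalar and a map that lowers the indices of the $e_i$ by at least two.
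\end{lemma}

\begin{proof}
By Lemma \ref{shape}(2), no non-zero linear combination of $\tau_1$ and $\tau_2$ is bounded. Grade each of the three modules by the indices. The top component $s$ of a horizontal section is constant, and the next one is $-\tau_1N_1s-\tau_2N_2s$ plus a constant. If the section is bounded, then $N_1s=N_2s=0$. Subtracting $s$ and repeating, we see that the whole section is constant and killed by $N_1$ and $N_2$. The assertions follow.
\end{proof}

\begin{prop}\label{graph}
Let $\xi,\xi'$ be generic and $b:\sV_\xi\to\sV_{\xi'}$ a similitude. Suppose $T(y',\xi')\,b\,T(\xi,y)$ is bounded on a set of pairs $(y,y')$ that projects onto both discs. Then $\bar\xi'=\bar\xi^{p^n}$ for some $n\in\Z$.
\end{prop}

\begin{proof}
Apply the map to $e_0$ and $e_0\wedge e_1$. By Lemma \ref{bounded}, $b$ is upper triangular. The entries next to the diagonal then give
\[\tau_k(y')=c_k\tau_k(y)+O(1),\qquad c_k\in\Omega^\times,\quad k=1,2.\]

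For $t\notin\omega p^{\Z}$ define $j(t)$ by $\omega p^{j-1}<t<\omega p^j$. Let $t=|\tau_1(y)|$ be large, with $t,|c_1|t,|c_2|t\notin\omega p^\Z$. Lemma \ref{shape}(1),(2) give $|c_1|=|c_2|$ and
\[Y(\xi')^{p^{j(|c_1|t)}}\equiv(c_2/c_1)\,Y(\xi)^{p^{j(t)}}.\]
Both sides must jump at the same values of $t$. So $c_k=p^nu_k$ with $n\in\Z$ and units $u_k$. For all large $j$ we get
\[u_1Y(\xi')^{p^{j-n}}\equiv u_2Y(\xi)^{p^j},\qquad u_1^2\,\theta Y(\xi')^{p^{j-n}}\equiv u_2\,\theta Y(\xi)^{p^j}.\]
The second relation comes from adding the estimates of Lemma \ref{shape}(3) at two points $y$ with opposite values of $\tau_1$.

Comparing consecutive $j$ shows that $u_1,u_2$ reduce into $\F_p^\times$. So $Y^{p-1}$ and $(\theta Y)^{p-1}$ take the same values at $\bar\xi'$ and $\bar\xi^{p^n}$. These two elements are separable over the field generated by the common value of $Y^{p-1}$. The two pull-backs of $Y$ agree up to $\F_p^\times$, and so do those of $\eta=dY/\theta Y$. Hence the pull-backs of $P$ are equivalent, and primitivity applies.
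\end{proof}

\section{Three lemmas on arcs}

An {\em arc} in $\Fl$ is the image of a closed disc under a horizontal analytic map defined on a larger disc. Constant maps are allowed.

A sequence of horizontal maps from a closed disc to $\Fl$ has {\em bounded degree} if each linear form in the Pl\"ucker coordinates of the line, or of the plane, vanishes identically or has a uniformly bounded number of zeros. This property is unaffected by applying arbitrary similitudes. It holds for a constant sequence, since the linear forms span a finite-dimensional space. It also holds for $t\mapsto T(x',x'+t)F_{x'+t}$ on $|t|\le r'<1$. Indeed, $T$ is bounded on a larger disc, and by Kodaira-Spencer a form of norm one has a unit among its first five Taylor coefficients.

\begin{lemma}\label{limit}
Let $\gamma_\nu$ have bounded degree on $|t|\le r'$, and let $r<r'$. The limits of all sequences $\gamma_\nu(t_\nu)$ with $|t_\nu|\le r$ lie in a finite union of arcs.
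\end{lemma}

\begin{proof}
Let $f_i$ be the non-zero Pl\"ucker coordinates. The zeros of the $f_i$ and of the non-zero $f_i-f_j$, taken for the line and for the plane, form finitely many sequences $\zeta$.

Consider the substitutions $t=s$, and $t=\zeta+(\zeta'-\zeta)s$ for $\zeta\neq\zeta'$ with $\zeta-\zeta'\to0$ and $\lim|\zeta|\le r$. By Weierstrass preparation, after each of them the suitably normalised coordinates converge to analytic functions that are not all zero. In the second case these are polynomials. We obtain finitely many horizontal maps from a disc or from ${\mathbb P}^1$. Their images contain $\lim\gamma_\nu(t_\nu)$ whenever $s_\nu$ has a finite limit different from those of the zeros.

For any other sequence $t_\nu$, let $\zeta$ be the nearest zero. Either $t_\nu=\zeta$, or $t_\nu$ lies in one of finitely many annuli $a<|t-\zeta|<b$ without zeros, where $a/|t_\nu-\zeta|$ and $|t_\nu-\zeta|/b$ tend to $0$. There $f_i/f_j=c(t_\nu-\zeta)^n(1+o(1))$. If $n\neq0$, the limit is $0$ or $\infty$, because the value $1$ is not taken in the annulus. So only finitely many further points occur.
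\end{proof}

\begin{lemma}\label{leaf}
Let $x_\nu\in\D(C)$ and $l_\nu\to\infty$ be such that $\lim x^{p^l}$ is generic. For a sequence $y$ with $d(y)=\lim|y-x|^{p^l}<1$ put
\[\Pi(y)=\lim\Phi_l(x)^{-1}T(x,y)F_y.\]
Given finitely many arcs, $\Pi(y)$ lies on none of them if $d(y)>0$ is small enough.
\end{lemma}

\begin{proof}
Put $\xi_L=\lim x^{p^{l-L}}$ and $y_L=\lim y^{p^{l-L}}$, and choose the bases $e(\xi_L)$ compatibly with $\varphi$. By (\ref{hor}) and Lemma \ref{contract},
\[\Pi(y)=\lim_{L\to\infty}\Phi_L(\xi_L)^{-1}T(\xi_L,y_L)F_{y_L}=n\cdot\lim_{L\to\infty}\mu^{-L}g(\xi_L,y_L)\mu^LF.\]
Here $n^{-1}$ is the convergent product of the $\mu^{-L}A(\xi_L)\mu^L$, $L\ge1$. Let $X_1,X_2,X_3$ be the coordinates of $n^{-1}\Pi(y)$.

For small $d(y)$ choose $J$ such that $\alpha=d(y)^{1/p^J}$ lies in $(\omega^p,\omega]$. Then $|y_{J+i}-\xi_{J+i}|=\alpha^{1/p^i}$ for $i\ge0$. We have
\[g(\xi_{L+1},y_{L+1})=A(\xi_{L+1})\,\mu\, g(\xi_L,y_L)\,\mu^{-1}A(y_{L+1})^{-1}.\]
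So for $k=1,2$, the number $p^{-J}X_k$ differs from $\tau_k(\xi_J,y_J)$ by at most $\max_{i\ge1}p^{-i}\alpha^{1/p^i}<\alpha$. Likewise $p^{-2J}X_3$ differs from $\tau_3(\xi_J,y_J)$ by at most $1/p$.

By Lemma \ref{shape}, $M=\max(|X_1|,|X_2|)$ equals $p^{-J}\alpha$, and
\[X_2/X_1\equiv Y(\xi_J)\quad\text{if }\alpha<\omega,\qquad\quad |X_3|>M^2\quad\text{if }\alpha=\omega.\]
As $d(y)\to0$, we have $J\to\infty$ and $\Pi(y)\to nF$. The reductions of the $Y(\xi_J)$ are pairwise distinct.

Near $nF$ the arcs consist of finitely many analytic germs. On a germ where $M$ is not identically zero, $X_2/X_1$ tends to a limit in ${\mathbb P}^1$. Also $dX_3=X_2dX_1$ gives $|X_3|\le M^2$ near the origin. So both alternatives fail for large $J$.
\end{proof}

\begin{lemma}\label{count}
Let $x$ be a deep sequence and $x'$ any sequence in $\D(\C_p)$. Let $\beta:\sV_x\to\sV_{x'}$ be similitudes and $r<1$. Let $S_\nu$ be a finite set of points $y$ with $|y-x_0|=|x-x_0|$, each satisfying
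\[\beta T(x,y)F_y=T(x',y')F_{y'}\quad\text{for some $y'$ with }|y'-x'|\le r.\]
Then there are $c$ and $r_1<1$ such that, for almost all $\nu$ and all $1/p\le R<1$, the points of $S_\nu$ in a disc of radius $R$ lie in at most $c(\log1/R)^{-1/2}$ discs of radius $r_1$.
\end{lemma}

\begin{proof}
A closed disc has {\em level} $l$ if its radius is $\omega^{1/p^l}$. Let $m=m_\nu$ be minimal with $\omega^{1/p^m}\ge|x-x_0|$. The discs of levels $0,\dots,m$ that meet $S_\nu$ form a tree.

\smallskip
{\em Claim 1. There is an $N$ such that, for almost all $\nu$, each vertex of level at least $N$ has at most $N$ children.}

Otherwise there are vertices whose level $l$ and number of children both tend to infinity. By Ramsey's theorem they contain subsets of $S_\nu$, of size tending to infinity, on which $|y-y'|^{p^l}$ tends uniformly to one number $d\in[\omega^p,\omega]$. From these we form uncountably many sequences $y^a$, any two of them distinct for almost all $\nu$. Using one of them as base point, define $\Pi$, $\xi_L$ and $y_L$ as above; now $\xi_0$ need not be generic. By Lemma \ref{limit}, all $\Pi(y^a)$ lie in a finite union $\Lambda$ of arcs.

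Call a sequence $y$ {\em near} $y^a$ if $\lim|y-y^a|^{p^l}<d$. Then $|y-x_0|=|x-x_0|$. As $l\le m$, Lemma \ref{contract} applies to $y$ up to the exponent $l-L_0$, for a constant $L_0$. Therefore
\begin{equation}\label{Pi}
\Pi(y)=\lim_{L\to\infty}T(\xi_0,y_L^{p^L})G_L(y_L).
\end{equation}

Let $\Omega_0\subset\Omega$ be a complete algebraically closed subfield, with a countable dense subset, over which the $\xi_L$ and the arcs are defined. For each $L\ge1$ the open discs of radius $d^{1/p^L}$ about the $y^a_L$ are disjoint. So we can fix an $a$ for which none of them meets $\Omega_0$. If $y$ is near $y^a$, then $y_L$ and $y^a_L$ define the same Berkovich point over $\Omega_0$. By (\ref{Pi}), so do $\Pi(y)$ and $\Pi(y^a)$. Hence $\Pi(y)\in\Lambda$ for {\em every} $y$ near $y^a$.

Now take limits a second time, with $C=\Omega$ and index $L$. Use the base point $y^a_{2L}$ and the exponent $L$; the limit of $y^a_L$ is generic. Let $t_L\in\Omega$ satisfy $|t_L-y^a_{2L}|^{p^L}\le\omega$. For $L\ge2$, taking roots gives $t_L=y_{2L}$ for some $y$ near $y^a$. By Lemma \ref{contract}, the flag $\Phi_L(y^a_{2L})^{-1}T(y^a_{2L},t_L)F_{t_L}$ is within $O(p^{-L/2})$ of
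\[\lim_\nu\Phi_{l-L}(y^a)^{-1}T(y^a,y)F_y.\]
The latter is the image of $\Pi(y)\in\Lambda$ under a similitude that does not depend on $y$. By Lemma \ref{limit}, the limits of all these flags lie in a finite union of arcs. This contradicts Lemma \ref{leaf}.

\smallskip
{\em Claim 2. For every $\varepsilon>0$ there is an $L$ such that, for almost all $\nu$, a descending path of length $L$ with levels in $[L,m-L]$ has at most $\varepsilon L$ branching vertices.}

Otherwise there are such paths with $L\to\infty$ and more than $\varepsilon L$ branching vertices. Let $b_i$ count the branching vertices among the first $i$. Restart the path where $b_i-\varepsilon i/2$ is minimal, say at level $l$. The remaining length tends to infinity, and on every initial segment a proportion at least $\varepsilon/2$ of the vertices branch.

Take as base point an element of $S_\nu$ at the end of the path. Since $l$ and $m-l$ tend to infinity, Lemma \ref{leaf} applies. The branching vertices give sequences $y$ in $S_\nu$ with $d(y)>0$ arbitrarily small. But all their flags $\Pi(y)$ lie in a finite union of arcs, by Lemma \ref{limit}. This is a contradiction.

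\smallskip
Choose $\varepsilon$ with $N^\varepsilon\le p^{1/2}$, and put $l_1=\max(N,L)$. A vertex of level $l\ge l_1$ has at most $N^{\varepsilon l+2L}\le N^{2L}p^{l/2}$ descendants of level $l_1$. The lemma follows.
\end{proof}

\section{Proof for deep points}

We return to the isogenous pairs, with $x$ deep. By Proposition \ref{close} there is a $k$ such that, for each $r<1$ and almost all $\nu$, fewer than $k$ inertia conjugates of $(x,x')$ lie within distance $r$ of it.

Let $K=W[1/p](x,x')$, of degree $e\to\infty$ over $W[1/p]$, with uniformiser $\pi$. Write $x=h(\pi)$ and $x'=h'(\pi)$, with polynomials $h,h'\in W[u]$ of degree less than $e$. For $R\le|\pi|$ let $D_R$ be the disc $|u-\pi|\le R$, and let $n(R)$ be the number of conjugates of $\pi$ in it. Let $s(R),s'(R)\le R$ be the radii of $h(D_R)$ and $h'(D_R)$. Note that $s(R)\le|x-x_0|$ and $s'(R)\le|x'-x_0'|$.

By a {\em morphism} we mean a horizontal map $X(u)$ on $|u|<1$ between the pull-backs of $\sV$, or of $\sU$, by two polynomials over $W$. It must be defined over $W[1/p]$ and commute with the Frobenius structures for $u\mapsto u^p$. The isogeny gives the morphisms
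\[\iota_i(u)=T(h'(u),x_0')\,\iota\,T(x_0,h(u))\,\Phi_i(h(u)),\qquad i\ge0.\]

\begin{lemma}\label{mass}
For a non-zero morphism $X$ and $1/p\le R\le|\pi|$,
\[\log\sup_{D_R}\|X\|\le\log\|X(\pi)\|+7\int_{1/p}^Rn(t)\frac{dt}t.\]
\end{lemma}

\begin{proof}
The norm of $X$ is constant on $D_{1/p}$. Let $R_1<R_2\le|\pi|$. A general $W$-linear combination $f$ of the entries of $X$ has the same supremum as $\|X\|$ on $D_{R_1}$, on $D_{R_2}$ and on $|u|\le|\pi|$.

By the Frobenius equation, the supremum of $\|X\|$ grows by at most a factor $p^6$ from $|u|\le|\pi|$ to $|u|\le|\pi|^{1/p}$. So $f$ has at most $6e/(1-1/p)\le7e$ zeros in $|u|\le|\pi|$. The $e/n(R_2)$ conjugates of $D_{R_2}$ contain equally many of them, hence at most $7n(R_2)$ each. So the logarithm of the supremum grows by at most $7n(R_2)\log(R_2/R_1)$ from $D_{R_1}$ to $D_{R_2}$. Now subdivide $[1/p,R]$.
\end{proof}

\noindent{\em Step 1: all morphisms are bounded on a large disc.}
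Let $r<1$. If $R\ge1/p$ and $s'(R)\le r$, then (\ref{conj}), Lemma \ref{count} and the choice of $k$ give
\begin{equation}\label{few}
n(R)\le c(r)(\log1/R)^{-1/2}.
\end{equation}
This is false for $R=|\pi|=p^{-1/e}$, where $n(R)=e$. So $s'(|\pi|)\to1$ and $x'$ is deep too. By symmetry, (\ref{few}) also holds if $s(R)\le r$.

Define $R_r$ by $\min(s(R_r),s'(R_r))=r$. For each fixed $R_0<1$ we have $n(R_0)<k$ for almost all $\nu$. So the integral in Lemma \ref{mass}, taken up to $R_r$, is at most $k\log p+2c(r)(\log 1/R_0)^{1/2}$. Let $R_0\to1$. With $c_0=p^{7k+1}$, which does not depend on $r$, we get for almost all $\nu$
\begin{equation}\label{bd}
\sup_{D_{R_r}}\|X\|\le c_0\|X(\pi)\|\quad\text{for all morphisms }X.
\end{equation}

\noindent{\em Step 2: removing a power of Frobenius.}
Let $F^+$ be the largest proper step of the Hodge filtration of $\sV$ or $\sU$. For $r_0$ close to $1$ the following holds.
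\begin{itemize}
\item[($*$)] If $|y-y_0|\ge r_0$ and $v$ is a unit vector within $p^{-1/3}$ of $F_y^+$, then $\|T(t,y)v\|>2c_0$ for some $t$ with $|t-y|\le r_0$.
\end{itemize}
Otherwise the limit as $r_0\to1$ would contradict Lemma \ref{bounded}. Fix such an $r_0>\omega$, so close to $1$ that Lemma \ref{contract} applies whenever $|y^{p^l}-y_0^{p^l}|\ge r_0$.

By symmetry we may assume $s'(R_{r_0})=r_0\le s(R_{r_0})$. Let $i=i_\nu$ be maximal with $s(R_{r_0})^{p^i}\ge r_0$, and put $x''=x^{p^i}$ and $h''=h^{p^i}$. The radius of $h''(D_{R_{r_0}})$ lies in $[r_0,r_0^{1/p})$. Let $b$ be $\iota_i(\pi)=\beta\Phi_i(x)$, scaled to norm one. It maps $G_i(x)$, which is within $p^{-1/2}$ of $F_{x''}$, to $F_{x'}$.

We claim that $\lim b$ is invertible. If not, then by the Cartan decomposition the normalised action of $b$ on $\sV$ or on $\sU$ is $\langle v'',\cdot\rangle v'+o(1)$, with unit vectors $v',v''$. Since $b$ respects the two flags, either $v'$ tends to $F^+$, or $v''$ tends to the smallest step of $G_i(x)$. So ($*$) applies to $v'$ or to $v''$. The supremum norm on a disc is multiplicative, so (\ref{bd}) gives
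\[\sup_{D_{R_{r_0}}}\|T(h',x')v'\|\cdot\sup_{D_{R_{r_0}}}\|T(h'',x'')v''\|\le c_0+o(1).\]
Both factors are at least $1$, which contradicts ($*$).

\smallskip
\noindent{\em Step 3: the pair is close to a graph of Frobenius.}
By (\ref{bd}), $\|T(h',x')\,b\,T(x'',h'')\|\le c_0$ on every $D_{R_r}$. So on these discs $\|T(h',x')\|$ and $\|T(h'',x'')\|$ agree up to a factor bounded independently of $r$.

The transport is unbounded on the disc of the generic point $\lim x'$, and $s'(R_r)\ge r$. Hence the limiting radius of $h''(D_{R_r})$ tends to $1$ with $r$, and $x''$ is deep. The same comparison shows that on a disc $D_R\subset D_{R_r}$, the radius of one image stays away from $1$ exactly when that of the other does. So the limits of the pairs $(h''(u),h'(u))$ form a set as in Proposition \ref{graph}.

Therefore, after interchanging $x$ and $x'$ if necessary, there are $j=j_\nu\ge0$ such that $\xi'=\lim x'$ lies in the disc of the generic point $\xi=\lim x^{p^j}$. Either $j-i$ is bounded, or we have interchanged and both $i$ and $j$ are bounded. In both cases the normalised limit of $\beta\Phi_j(x)$ is invertible, and the images of the $D_{R_r}$ under $h^{p^j}$ exhaust the disc of $\xi$.

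\smallskip
\noindent{\em Step 4: the contradiction.}
Now $x_0'=x_0^{p^j}$. So $\iota\Phi_j(x_0)$ extends to a morphism $X$ from $(h^{p^j})^*\sV$ to itself, and
\begin{equation}\label{last}
X(\pi)=T(x^{p^j},x')\beta\Phi_j(x),\qquad X(\pi)G_j(x)=T(x^{p^j},x')F_{x'}.
\end{equation}
By (\ref{bd}), the normalised limit of $X(\pi)$ extends to a bounded horizontal automorphism on the disc of $\xi$. By Lemma \ref{bounded}, it does not change the first two coordinates of a flag.

Suppose $j\ge1$, and put $\xi_1=\lim x^{p^{j-1}}$. The flag $\lim G_j(x)$ is obtained by applying $\mu^{-1}A(\xi_1)^{-1}$ to a flag within $p^{-1/2}$ of $F_{\xi_1}$. So (\ref{last}) gives
\[|\tau_k(\xi,\xi')+pg_k(\xi_1)|\le p^{-3/2},\qquad k=1,2.\]
By Lemma \ref{shape}(1), $|\xi'-\xi|\le1/p$, and therefore $|\tau_2-Y(\xi)\tau_1|\le p^{-2}$. Since $Y(\xi)\equiv Y(\xi_1)^p$, we obtain $\kappa(\xi_1)\equiv0$. This is impossible at a generic point.

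Suppose $j=0$. Write $X(\pi)=\frac14({\rm tr}X)(1+E)$ with $E$ traceless. Then $\lim E$ exists and lowers indices by at least two. By (\ref{last}), $\tau_1(\xi,\xi')=\tau_2(\xi,\xi')=0$, so $\xi'=\xi$. Hence $1+\lim E$ fixes $F_\xi$, and $E\to0$. On the other hand $E\neq0$, because $x\neq x'$ and the period map is injective on small discs.

The traceless part of $X$ is again a morphism. By (\ref{bd}) and Lemma \ref{bounded}, the normalised limit of $E$ also lowers indices by at least two. This is the tangent direction in which $(1+E)F_x$ approaches $F_x$. But $T(x,x')F_{x'}$ approaches $F_x$ in the direction $N$, which lowers indices by one. This contradicts (\ref{last}) and completes the proof of Theorem \ref{main}.

\section{An example}

Let $V$ be the part of the cohomology of
\[X_1^5+X_2^5+X_3^5+X_4^5+zX_5^5=5X_1X_2X_3X_4X_5\]
that is invariant under $\{\zeta\in\mu_5^5:\prod\zeta_i=1\}$. By \cite{Ka2} and \cite{BH} this is a pencil, with a model as in Section 2 over $\Z_{11}[z,1/z(1-z)]$, and
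\[P=\vartheta^4-z(\vartheta+\tfrac15)(\vartheta+\tfrac25)(\vartheta+\tfrac35)(\vartheta+\tfrac45),\qquad\vartheta=z\frac d{dz}.\]
Theorem \ref{quintic} follows from the next two propositions.

\begin{prop}
$P$ is primitive in characteristics $0$ and $11$.
\end{prop}

\begin{proof}
An operator $\partial^4+\partial a\partial+b$, with $\partial=d/ds$, has the classical invariants \cite{Wi}
\[\Theta\,ds^4=(b-\tfrac3{10}a''-\tfrac9{100}a^2)\,ds^4,\qquad Q\,ds^2=(\tfrac1{10}a-\tfrac12f'+\tfrac14f^2)\,ds^2,\]
where $f=\Theta'/4\Theta$. For $P$ and $\partial=\vartheta$ one finds $a=\frac85z+\cdots$ and $b=\frac{577}{1250}z+\cdots$. Hence $\Theta=-\frac{23}{1250}z+\cdots$ and $Q=\frac1{64}+\cdots$. So the invariant $J=Q^2/\Theta$ has a simple pole at $z=0$.

The quartic differential has degree $-8$ and poles of order at most $3,4,4$ at $0,1,\infty$. So it has at most three zeros. The quadratic differential has at most double poles. Thus all poles of $J$ have order at most $7$.

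Let the pull-backs by $x$ and $x'$ be equivalent. Then $J(x)=J(x')$, so $x,x'$ generate the function field of a curve. At a place over $x=0$, the value $y$ of $x'$ is a pole of $J$. Moreover $x$ is a power series of order at most $7$ in a local parameter at $y$. So the four exponents of $P$ at $y$ coincide. But at $1$, at $\infty$ and at regular points they are $(0,1,1,2)$, $(\frac15,\frac25,\frac35,\frac45)$ and $(0,1,2,3)$. Hence $y=0$, and $x=x'$ because $1/J$ is a local parameter there.
\end{proof}

\begin{prop}
For $p=11$ the Hasse polynomials are coprime.
\end{prop}

\begin{proof}
Put $t=z/5^5$. The recursion given by $P$ shows that $y$ and $y\log t+f$ are solutions modulo $11$, where
\[y=1-t+t^2,\qquad f=9t^2+10t^3+5t^4.\]
Through the pairing they define a horizontal line and a horizontal plane in $\sV$ modulo $11$. By \cite[Theorem 3.2]{Ka1} the $p$-curvature is regular nilpotent, so these are the conjugate line and plane. Therefore a zero of $H_1$ is a zero of $y$, and a zero of $H_2$ is a zero of the Wronskian $y^2+y\vartheta f-f\vartheta y$.

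At a zero of $y$ we have $\vartheta y=t(2t-1)\neq0$ and $f=4t^2(1+t)\ne0$. So the Wronskian does not vanish there.
\end{proof}

\section{The remaining discs}

Theorem \ref{main} falls short of the full finiteness over $\Qb$ predicted in Section 1, in two respects. First, it says nothing about pairs that reduce to singular points of $P$ at every place above $p$. Near a point of unipotent monodromy the period map contains a logarithm, and Lemma \ref{count} would be needed for surfaces in place of arcs. Second, at a common zero of $H_1$ and $H_2$ we only bound the local degree, because the variety $I$ of Section 4 can be too large for the dimension count. For the mirror quintic at $p=11$ only the first restriction remains. The proof gives no bound for the number of exceptional pairs.

\begin{thebibliography}{SvS2}
\bibitem[BT]{BT} B. Bakker, J. Tsimerman, {\em The Ax-Schanuel conjecture for variations of Hodge structures}, Invent. Math. {\bf 217} (2019), 77-94.
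\bibitem[BKU]{BKU} G. Baldi, B. Klingler, E. Ullmo, {\em On the distribution of the Hodge locus}, Invent. Math. {\bf 235} (2024).
\bibitem[BO]{BO} P. Berthelot, A. Ogus, {\em Notes on crystalline cohomology}, Princeton, 1978; {\em $F$-isocrystals and de Rham cohomology I}, Invent. Math. {\bf 72} (1983).
\bibitem[BH]{BH} F. Beukers, G. Heckman, {\em Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. {\bf 95} (1989).
\bibitem[BV]{BV} F. Beukers, M. Vlasenko, {\em Dwork crystals I, II}, Int. Math. Res. Not. (2021).
\bibitem[Bu]{Bu} A. Buium, {\em Geometry of $p$-jets}, Duke Math. J. {\bf 82} (1996), 349-367.
\bibitem[CT]{CT} A. Cadoret, A. Tamagawa, {\em A uniform open image theorem for $\ell$-adic representations II}, Duke Math. J. {\bf 162} (2013).
\bibitem[Co]{Co} R. Coleman, {\em Ramified torsion points on curves}, Duke Math. J. {\bf 54} (1987), 615-640.
\bibitem[De]{De} P. Deligne, {\em Cristaux ordinaires et coordonn\'ees canoniques}, in Lecture Notes in Math. {\bf 868}, 1981.
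\bibitem[Do]{Do} N. Dogra, {\em $p$-adic approaches to unlikely intersections}, {\tt arXiv:2504.10611}.
\bibitem[DP]{DP} N. Dogra, S. Pandit, {\em A Buium-Coleman bound for the Zilber-Pink conjecture for curves inside abelian varieties}, {\tt arXiv:2608.24474}.
\bibitem[DS]{DS} N. Dogra, A. Saha, {\em Arithmetic jet spaces and the unramified Zilber-Pink conjecture for subvarieties of abelian varieties}, {\tt arXiv:2610.17325}.
\bibitem[Dw]{Dw} B. Dwork, {\em $p$-adic cycles}, Publ. Math. IH\'ES {\bf 37} (1969), 27-115.
\bibitem[DO]{DO} B. Dwork, A. Ogus, {\em Canonical liftings of Jacobians}, Compositio Math. {\bf 58} (1986).
\bibitem[Fa]{Fa} G. Faltings, {\em Crystalline cohomology and $p$-adic Galois representations}, in Algebraic analysis, geometry, and number theory, Johns Hopkins, 1989.
\bibitem[Fi]{Fi} S. Filip, {\em Uniformization of some weight 3 variations of Hodge structure, Anosov representations, and Lyapunov exponents}, {\tt arXiv:2110.07533}.
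\bibitem[Ka1]{Ka1} N. Katz, {\em Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. {\bf 18} (1972).
\bibitem[Ka2]{Ka2} N. Katz, {\em Another look at the Dwork family}, in Progr. Math. {\bf 270}, 2009.
\bibitem[LV]{LV} B. Lawrence, A. Venkatesh, {\em Diophantine problems and $p$-adic period mappings}, Invent. Math. {\bf 221} (2020).
\bibitem[SvS1]{SvS1} K. Samol, D. van Straten, {\em Frobenius polynomials for Calabi-Yau equations}, Commun. Number Theory Phys. {\bf 2} (2008).
\bibitem[SvS2]{SvS2} K. Samol, D. van Straten, {\em Dwork congruences and reflexive polytopes}, Ann. Math. Qu\'ebec {\bf 39} (2015).
\bibitem[St]{St} J. Stienstra, {\em Ordinary Calabi-Yau-3 crystals}, {\tt arXiv:math/0212061}.
\bibitem[Us]{Us} S. Usui, {\em Generic Torelli theorem for quintic-mirror family}, Proc. Japan Acad. Ser. A {\bf 84} (2008).
\bibitem[Wi]{Wi} E. Wilczynski, {\em Projective differential geometry of curves and ruled surfaces}, Teubner, 1906.
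\end{thebibliography}
\end{document}
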